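\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\spann}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Cen}{Cen}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\brk}{brk}

\title[Minimal border rank tensors of arbitrary order]{Classification and
degenerations of minimal border rank tensors of arbitrary order}
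\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $m$, the classification and the degenerations of
minimal border rank tensors in $(\CC^m)^{\otimes d}$, up to permuting factors,
are independent of $d$ for $d\geq\max(3,m-2)$. The threshold is optimal. For
$m\leq5$ this yields a complete classification in every order, and normal
forms for all tensors of border rank at most five. The first $1$-degenerate
tensors of order $d$ occur for $m=d+2$, and we describe them by trees of
rational curves in $(\PP^1)^d$. Finally, we show that any tensor of border
rank $r$ lies in the span of a smoothable scheme of degree at most $r$, once
at most $r-2$ of its factors are set aside.
\end{abstract}
\maketitle

\section{Introduction}

We study tensors $T\in V_1\otimes\dots\otimes V_d$ of order $d\geq3$ over an
algebraically closed field $\kk$, viewed as multilinear forms on the spaces
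$M_i=V_i^\vee$. The \emph{border rank} $\brk T$ is the least $r$ such that $T$
is a limit of sums of $r$ rank one tensors. Substituting a vector $u\in M_i$
gives a tensor $T(u)$ of order $d-1$, a \emph{contraction} of $T$. The tensor
$T$ is \emph{concise} if $T(u)\neq0$ for all $i$ and all nonzero $u\in M_i$. A
concise tensor in $(\kk^m)^{\otimes d}$ of border rank $m$ is said to have
\emph{minimal border rank}.

Classifying such tensors is a classical problem \cite[Problem~15.2]{BCS}. For
$d=3$ and $m\leq5$ it was solved in \cite{JLP,JJ24}. For arbitrary $d$, normal
forms are known up to border rank three \cite{BL}. There are two reasons to
ask for all orders at once:
\begin{itemize}
\item every point of a secant variety of a Segre product is a restriction of a
minimal border rank tensor \cite{JJ26}, so a classification gives normal forms
for these points;
\item for Veronese embeddings of high degree, secant varieties are unions of
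spans of finite schemes \cite{BB14}. For Segre embeddings this fails however
many factors there are, and one would like to know what replaces it.
\end{itemize}

\subsection{Results}

The \emph{centroid} $\Cen(T)$, called the 111-algebra when $d=3$, consists of
the tuples $(X_i)\in\prod\End(M_i)$ for which $T(v_1,\dots,X_iv_i,\dots,v_d)$
is independent of $i$. For concise $T$ it is a commutative algebra. We call
$T\in(\kk^m)^{\otimes d}$ \emph{abundant} if it is concise and
$\dim\Cen(T)\geq m$, and \emph{sharp} if moreover equality holds. Minimal
border rank tensors are abundant.

The $i$-th factor of such a tensor is \emph{tame} if $T(u)$ is concise for
some $u\in M_i$, that is, if $T$ is $1_{V_i}$-generic. Otherwise it is
\emph{wild}. The tensor is \emph{$1$-degenerate} if all its factors are wild.
A sharp tensor $T$ of order $e$ has an \emph{extension} to every order
$d\geq e$:
\begin{equation}\label{eq:extension}
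T^{[d]}(v_1,\dots,v_e,a_{e+1},\dots,a_d):=T(a_{e+1}\cdots a_dv_1,v_2,\dots,v_e),
\qquad a_j\in\Cen(T).
\end{equation}
Our main theorem says that beyond order $m-2$ there is nothing but extensions.

\begin{theorem}\label{thm:main}
Let $m\geq2$ and $d\geq3$.
\begin{enumerate}
\item An abundant tensor in $(\kk^m)^{\otimes d}$ has at most $m-2$ wild
factors. A $1$-degenerate tensor of minimal border rank exists if and only if
$m\geq d+2$.
\item Let $d\geq e:=\max(3,m-2)$. Every abundant tensor of order $d$ is sharp.
Up to isomorphism and permutations of factors, $T\mapsto T^{[d]}$ is a
bijection from abundant tensors of order $e$ to those of order $d$. This
bijection and its inverse preserve degenerations and minimal border rank.
\end{enumerate}
\end{theorem}

By (1), the value of $e$ cannot be lowered. For $m\leq5$ we have $e=3$, and
the results of \cite{JLP,JJ24} then lead to a complete answer.

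\begin{theorem}\label{thm:five}
Let $d\geq3$ and $m\leq5$. A tensor in $(\CC^m)^{\otimes d}$ has minimal
border rank if and only if it is abundant. The numbers of such tensors are
\[
\begin{array}{c|ccccc}
m&1&2&3&4&5\\\hline
\text{up to isomorphism}&1&2&3+d&6+3d+2\binom d2&10+10d+18\binom d2+9\binom d3\\[2pt]
\text{and permutations}&1&2&4&11&37
\end{array}
\]
Up to permutations, they are the extensions of the tensors listed
in~\cite{JJ24}, and their degeneration diagram is the same as for $d=3$. Every
complex tensor of order $d$ and border rank at most $m$ is a restriction of
one of them.
\end{theorem}

For $d=3$, $m=5$ the formula gives $103$ isomorphism classes. This corrects
the number $107$ in~\cite{JJ24}, see Remark~\ref{rem:103}.

Next we classify the tensors on the threshold, for every $m\geq5$. A
\emph{tree} is a connected reduced curve $\Gamma\subset(\PP^1)^d$ of
multidegree $(1,\dots,1)$. Let $U_i$ be the linear span of the image of
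$\Gamma$ under the projection forgetting the $i$-th factor, and let
$Q_\Gamma:=(\kk^2)^{\otimes d}/\sum_i\kk^2\otimes U_i$, with $\kk^2$ in the
$i$-th position.

\begin{theorem}\label{thm:trees}
Let $d\geq3$. The $1$-degenerate abundant tensors in $(\kk^{d+2})^{\otimes d}$
are sharp. Their isomorphism classes correspond bijectively, by
formula~\eqref{eq:normalform}, to the $\GL_2^{\times d}$-orbits of pairs
$(\Gamma,\bar\tau)$, where $\Gamma$ is a tree and $\bar\tau\in Q_\Gamma$. Those
with $\bar\tau=0$ have minimal border rank.
\end{theorem}

The remaining results need no conciseness. For $S\subset[d]=\{1,\dots,d\}$ we
write $V_S=\bigotimes_{i\in S}V_i$, and $\spann Z$ denotes the linear span of a
scheme under the Segre embedding.

\begin{theorem}\label{thm:secant}
Let $T\in V_1\otimes\dots\otimes V_d$ have border rank at most $r$, where
$2\leq r\leq d+1$. Then there are a set $S\subset[d]$ with $|S|\leq r-2$ and a
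smoothable scheme $Z\subset\prod_{i\notin S}\PP V_i$ of degree at most $r$
such that
\[
T\in V_S\otimes\spann Z.
\]
For all $d\geq r\geq5$ the bound $r-2$ is optimal, even if $Z$ is allowed to
be nonsmoothable.
\end{theorem}

A similar conclusion follows from determinantal equations alone.

\begin{theorem}\label{thm:flat}
Suppose that all flattenings of $T\in V_1\otimes\dots\otimes V_d$ have rank at
most $r$, where $r\geq1$ and $d\geq3r-2$. Then $T\in V_S\otimes\spann Z$ for a
set $S$ with $|S|\leq3r-3$ and a finite scheme
$Z\subset\prod_{i\notin S}\PP V_i$ of degree at most $r$.
\end{theorem}

The method also shows that border rank is additive in high order.

\begin{theorem}\label{thm:additive}
If $T'$, $T''$ have order $d$ and $\brk T'+\brk T''\leq d$, then
$\brk(T'\oplus T'')=\brk T'+\brk T''$.
\end{theorem}

We do not classify minimal border rank tensors for $m\geq6$:
Theorem~\ref{thm:main} reduces that problem to the single order $m-2$. Nor do
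we decide which $\bar\tau\neq0$ in Theorem~\ref{thm:trees} give minimal border
rank when $d\geq4$.

\subsection{Methods}

\subsubsection{General contractions}
Take an $n$-dimensional space of tensors. In all but at most $n-1$ factors, a
general contraction is injective on it (Lemma~\ref{lem:contraction}). We apply
this to the tensors $T(av_1,v_2,\dots,v_d)$, with $a$ in the socle of a local
factor of the centroid. A wild factor forces a kernel, and this gives the
bound $m-2$. When the bound is attained, the dimensions of all iterated
contractions are determined. The kernels then have rank one, and they sweep
out the tree $\Gamma$.

\subsubsection{Lattices}
A border rank decomposition gives lattices $L_1,\dots,L_d$ in the algebra
$\kk(\!(t)\!)^r$. The ring of multipliers of their product plays the role of
the centroid. The same lemma shows that this ring contains all but $r-2$ of
the $L_i$, and reduction modulo $t$ produces the scheme $Z$.

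\subsection{Previous work}

Jelisiejew, Landsberg and Pal \cite{JLP} introduced the 111-algebra, found the
five $1$-degenerate tensors for $d=3$, $m=5$, and proposed to study the
algebra in higher order \cite[\S1.4.7]{JLP}. Jagie\l{}\l{}a and Jelisiejew
\cite{JJ24} completed the classification for $d=3$, $m\leq5$ and determined
the degenerations. Their Theorem~1.3 is the case $d=3$ of the nonexistence
statement in Theorem~\ref{thm:main}(1). We use these classifications only for
Theorem~\ref{thm:five}.

In arbitrary order, \cite{JJ26} develops Buczy\'nski's observation that every
tensor of border rank $r$ is a restriction of a minimal border rank one, and
resolves the singularities of secant varieties for $r\leq4$. Draisma and
Kuttler \cite{DK} proved by a Noetherianity argument that border rank at most
$r$ is detected by contractions of bounded order. The use of
dimension-preserving contractions goes back to their paper, and the count in
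Lemma~\ref{lem:contraction} is a linear analogue of Bondy's
theorem~\cite{Bondy}.

Theorem~\ref{thm:secant} is the Segre counterpart of
\cite[Proposition~2.5]{BB14}, by which border rank and smoothable rank agree
for forms of degree $d\geq r-1$. Flavi, Obcowska and Seynnaeve \cite{FOS} used
that result to classify forms of minimal border rank and high degree in at
most seven variables. The proof of Theorem~\ref{thm:flat} adapts the flat
extension method, see~\cite{BCMT}. Tensors with bounded flattenings are
studied in physics as matrix product states under permutations~\cite{MPS}.

Trees appear in the Hilbert scheme of the diagonal of Cartwright and
Sturmfels \cite{CS}. For irreducible $\Gamma$ and $\bar\tau=0$, our tensor is a
wild form with vanishing Hessian of the kind studied in \cite{BB15,HMV}.
Additivity of border rank fails in general, by \cite{Sch} in order three and by
\cite{CGMZ} in higher order. For positive results in small three-factor
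formats see~\cite{BPR}.

\section{Preliminaries}

\subsection{Tensors}\label{ssec:tensors}

The field $\kk$ has arbitrary characteristic. Two tensors are
\emph{isomorphic} if they differ by linear isomorphisms of the factors. A
\emph{restriction} is obtained in the same way from arbitrary linear maps. A
tensor \emph{degenerates} to the tensors in the closure of its
$\prod\GL(M_i)$-orbit. Thus the minimal border rank tensors are the concise
degenerations of the unit tensor $\sum_{j=1}^me_j^{\otimes d}$.

For $J\subset[d]$ let $M_J=\bigotimes_{j\in J}M_j$. The map
$M_J\to V_{[d]\setminus J}$, $x\mapsto T(x)$, is a \emph{flattening} of $T$.
Given vectors $u_j\in M_j$, we write $u_J=\bigotimes_{j\in J}u_j$.

A finite scheme in a projective space avoids some hyperplane. Hence a finite
subscheme $Z=\Spec B\subset\prod_{i\in I}\PP V_i$ is given by linear maps
$\psi_i\colon M_i\to B$ whose images contain $1$ and together generate $B$. Its
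span is
\begin{equation}\label{eq:span}
\spann Z=\Big\{(v_i)_{i\in I}\mapsto\lambda\Big(\prod_{i\in I}\psi_i(v_i)\Big)
\ \Big|\ \lambda\in B^\vee\Big\}.
\end{equation}

\subsection{Centroids}

Let $T$ be concise of order at least three, let $X,Y\in\Cen(T)$, and let
$i,j,k$ be distinct. Displaying only the modified arguments, we have
\[
T(X_iY_iv_i)=T(X_jv_j,Y_kv_k)=T(Y_iX_iv_i),\qquad
T(X_iY_iv_i)=T(Y_iv_i,X_jv_j)=T(Y_jX_jv_j).
\]
So $\Cen(T)$ is a commutative algebra, as in \cite[Theorem~1.11]{JLP}. By
conciseness it acts faithfully on every $M_i$. Its dimension is upper
semicontinuous and the unit tensor is sharp, so minimal border rank tensors
are abundant.

A commutative algebra of finite dimension at least two has an ideal $I$ of
codimension two, and $\kk+I$ is a subalgebra of codimension one. Therefore the
centroid of an abundant tensor has a subalgebra of dimension exactly $m$.

\begin{lemma}\label{lem:tame}
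Let $T$ be abundant and let $A\subset\Cen(T)$ be a subalgebra of dimension
$m$. For $u\in M_i$ the following are equivalent:
\begin{enumerate}
\item $T(u)$ is concise;
\item no nonzero element of $\Cen(T)$ annihilates $u$;
\item $M_i=Au$.
\end{enumerate}
If they hold, then $T$ is sharp.
\end{lemma}

\begin{proof}
If $au=0$, then $T(u)$ is killed by $aM_j$ for $j\neq i$. So (1) implies (2).
Condition (2) embeds $\Cen(T)$ into $M_i$, which gives (3) and sharpness.
Assume (3) and let $v\in M_j$ kill $T(u)$. Moving $a\in A$ to a third factor
shows that $v$ kills $T(au)$. Hence $T(v)=0$ and $v=0$.
\end{proof}

\subsection{General contractions}

Let $U\subset V_1\otimes\dots\otimes V_d$ be a nonzero subspace; in this
subsection $d\geq1$. For $J\subset[d]$ let $\rho(J)$ be the maximal dimension
of $U(u_J)=\{F(u_J)\mid F\in U\}$. It is attained for general vectors $u_j$,
and it is positive. We call the factor $i$ \emph{essential} for $U$ if every
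$u\in M_i$ kills a nonzero element of $U$.

\begin{lemma}\label{lem:contraction}
If $i\notin J$ is essential, then $\rho(J\cup\{i\})<\rho(J)$. Consequently at
most $\dim U-1$ factors are essential. If all factors are essential and
$\dim U=d+1$, then $\rho(J)=d+1-|J|$ for every $J$.
\end{lemma}

\begin{proof}
The tuples $((u_j)_{j\in J},u_i)$ with $\dim U(u_J\otimes u_i)=\rho(J\cup\{i\})$
form a dense open set $\Omega$. Fix a vector $u_i$ occurring in $\Omega$, and a
nonzero $F\in U$ with $F(u_i)=0$. For general $(u_j)_{j\in J}$ the tuple lies
in $\Omega$ and $F(u_J)\neq0$. Then $F(u_J)$ is a nonzero element in the kernel
of the surjection $U(u_J)\to U(u_J\otimes u_i)$. This proves the inequality.
The other claims follow by adding essential factors one at a time, starting
from $\rho(\emptyset)=\dim U$.
\end{proof}

\begin{proposition}\label{prop:generation}
Let $A$ be a finite-dimensional commutative algebra with $\dim A\geq2$, and
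let $N$ be a finite-dimensional faithful $A$-module. Let
$\mu\colon M_1\times\dots\times M_d\to N$ be a $\kk$-multilinear map whose
image generates $N$. Then, for all but at most
\[
\sum_{\mm}(\dim N/\mm N-1)\leq\dim N-2
\]
indices $i$, there is $u\in M_i$ such that the image of $\mu(u)$ generates
$N$. The sum is over the maximal ideals of $A$.
\end{proposition}

\begin{proof}
For each $\mm$, the space $U_\mm=\{\lambda\circ\mu\mid\lambda\in(N/\mm N)^\vee\}$
has dimension $\dim N/\mm N>0$. By Lemma~\ref{lem:contraction}, the displayed
sum bounds the number of factors essential for at least one $U_\mm$. For any
other $i$, contraction with a general $u\in M_i$ is injective on all $U_\mm$.
So the image of $\mu(u)$ spans each $N/\mm N$, and Nakayama's lemma applies.
The displayed inequality is clear if there are at least two maximal ideals. If
there is only one, it is nonzero, so $\mm N\neq0$.
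\end{proof}

\section{Wild factors and extensions}

\begin{proposition}\label{prop:wild}
Let $T$ be abundant, with $m\geq2$, and let $A\subset\Cen(T)$ be a subalgebra
of dimension $m$. The number of wild factors of $T$ is at most
$\sum_\mm(\dim\soc A_\mm-1)\leq m-2$.
\end{proposition}

\begin{proof}
Take the faithful module $N=A^\vee$, for which $\dim N/\mm N=\dim\soc A_\mm$.
Define an $A$-multilinear map to $N$ by
$\mu(v_1,\dots,v_d)(a)=T(av_1,v_2,\dots,v_d)$. Its image spans $N$, because $T$
is concise and $M_1$ is faithful. Suppose that the image of $\mu(u)$ generates
$N$ for some $u\in M_i$. If $a\in A$ annihilates $u$, then it annihilates $N$,
so $a=0$. Thus $Au=M_i$, and the factor $i$ is tame by Lemma~\ref{lem:tame}.
Now apply Proposition~\ref{prop:generation}.
\end{proof}

\begin{proposition}\label{prop:extension}
Let $d>e\geq3$.
\begin{enumerate}
\item If $T$ is sharp of order $e$, then $T^{[d]}$ is sharp and has the same
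wild factors as $T$.
\item Let $T'$ be abundant of order $d$, with tame factors $e+1,\dots,d$.
Contracting them with generators of the modules $M_j$ gives an abundant tensor
$T$. If $T$ is sharp, then $T'\simeq T^{[d]}$.
\item Let $T_1$, $T_2$ be sharp of order $e$. Then $T_1$ degenerates to $T_2$
if and only if $T_1^{[d]}$ degenerates to $T_2^{[d]}$. The same holds for
isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $A=\Cen(T)$. The extension is concise in the old factors because $T$
is, and in the new ones because $A$ acts faithfully. Its centroid contains
$A$, and the new factors are generated by $1$. Both claims now follow from
Lemma~\ref{lem:tame}.

(2) By Lemma~\ref{lem:tame}, the algebra $A=\Cen(T')$ has dimension $m$ and
$M_j=Au_j\simeq A$ for $j>e$. We have
$T'(v_1,\dots,v_e,a_{e+1}u_{e+1},\dots,a_du_d)=T(a_{e+1}\cdots a_dv_1,v_2,\dots,v_e)$,
and the product of the $a_j$ may be moved to any argument of $T$. Hence $T$ is
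concise and $A\subset\Cen(T)$. If $T$ is sharp, this inclusion is an equality.

(3) Sharp tensors form a locally closed set, over which the centroids form a
vector bundle. Trivialize it on a neighbourhood of $T_2$. There
$T\mapsto T^{[d]}$ is a morphism, and it sends tensors isomorphic to $T_1$ to
tensors isomorphic to $T_1^{[d]}$. This proves one direction.

Conversely, let $c$ be the linear map contracting the last $d-e$ factors with
$1\in\Cen(T_2)$, so that $c(T_2^{[d]})=T_2$. If $T'\simeq T_1^{[d]}$, then
$c(T')$ is isomorphic to $T_1(av_1,v_2,\dots,v_e)$ for some $a\in\Cen(T_1)$.
For $T'$ in an open neighbourhood of $T_2^{[d]}$, the tensor $c(T')$ is
concise. Then $a$ is invertible and $c(T')\simeq T_1$. This proves the other
direction, for degenerations and for isomorphisms.
\end{proof}

\section{Classification of $1$-degenerate tensors for $m=d+2$}

\subsection{Trees}

Fix two-dimensional spaces $G_1,\dots,G_d$. A reduced curve
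$\Gamma\subset\prod\PP G_i^\vee$ has \emph{multidegree} $(1,\dots,1)$ if, for
each $i$, exactly one component $\Gamma_i$ dominates the $i$-th factor, and it
maps isomorphically onto that factor. Let $\pi_i$ be the projection forgetting
the $i$-th factor. Put $U=\spann\Gamma$ and $U_i=\spann{\pi_i(\Gamma)}$. Then
$U(u)\subset U_i$ for all $u\in G_i$, with equality for general $u$. The same
holds for projections forgetting several factors.

\begin{lemma}\label{lem:tree}
Let $\Gamma$ have multidegree $(1,\dots,1)$, with $d\geq1$. All factors are
essential for $U$, so $\dim U\geq d+1$. Equality holds if and only if $\Gamma$
is connected. In that case $\dim U_i=d$, and $\Gamma$ is the set of all rank
one points of $\PP U$.
\end{lemma}

\begin{proof}
Every $u\in G_i$ kills a point of $\Gamma_i$, which gives the first claim. A
component dominating $k$ factors is a rational normal curve of degree $k$. If
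$\Gamma$ is connected, we add its components one at a time, each meeting an
earlier one, and obtain $\dim U\leq d+1$.

Now let $\dim U=d+1$. By Lemma~\ref{lem:contraction} we have $\dim U_i=d$. Let
$X\supset\Gamma$ be the set of rank one points of $\PP U$. We prove by
induction on $d$ that $X=\Gamma$ and that $\Gamma$ is connected. The case $d=1$
is trivial. Let $\Gamma'$ be the union of the one-dimensional components of
$\pi_d(\Gamma)$. It has multidegree $(1,\dots,1)$, so its span has dimension at
least $d$ and equals $U_d$. By induction $\Gamma'$ is connected and
$\pi_d(X)=\pi_d(\Gamma)=\Gamma'$.

For $l<d$, the projection of $\Gamma$ to the factors $l,d$ spans a space of
dimension three, again by Lemma~\ref{lem:contraction}. So $X$ satisfies a
nonzero bilinear equation $q_l(x_l,x_d)=0$. There are two cases.
\begin{itemize}
\item The component $\Gamma_d$ dominates a factor $l<d$. Then $q_l$ defines the
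graph of an isomorphism, so $\pi_d$ is injective on $X$.
\item We have $\Gamma_d=\{z\}\times\PP^1$. Then $q_l$ defines
$(\{z_l\}\times\PP^1)\cup(\PP^1\times\{c_l\})$ for some $c_l$. A point $x\in X$
with $x_l\neq z_l$ has $x_d=c_l$. So $\pi_d$ is injective on
$X\setminus\Gamma_d$.
\end{itemize}
Thus every fibre of $X\to\Gamma'$ is a point or the line $\Gamma_d$. Since
$\Gamma\to\Gamma'$ is proper and surjective, $X=\Gamma$ and this curve is
connected.
\end{proof}

\subsection{The normal form}

Let $d\geq3$. For a tree $\Gamma$ and $\tau\in\bigotimes G_i^\vee$, define a
tensor on the $(d+2)$-dimensional spaces $M_i=G_i\oplus U_i$ by
\begin{equation}\label{eq:normalform}
T_{\Gamma,\tau}(g_1+n_1,\dots,g_d+n_d)=\tau(g_1,\dots,g_d)
+\sum_{i=1}^dn_i(g_1,\dots,\widehat{g_i},\dots,g_d).
\end{equation}
This tensor is concise. Indeed, if $g+n\in M_i$ kills it, then $g$ kills $U_j$
for $j\neq i$. Since $\Gamma$ dominates the $i$-th factor, $g=0$, and then
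$n=0$. Each $F\in U$ gives an element of the centroid, acting on $M_i$ by
$g+n\mapsto F(g)$. We obtain a subalgebra $\kk\oplus U$ of dimension $d+2$ over
which no $M_i$ is cyclic. By Lemma~\ref{lem:tame}, the tensor
$T_{\Gamma,\tau}$ is abundant and $1$-degenerate.

\begin{proposition}\label{prop:normalform}
Every $1$-degenerate abundant tensor $T\in(\kk^{d+2})^{\otimes d}$ is sharp and
isomorphic to some $T_{\Gamma,\tau}$.
\end{proposition}

\begin{proof}
\emph{The algebra.} Let $m=d+2$ and choose a subalgebra $A\subset\Cen(T)$ of
dimension $m$. By Proposition~\ref{prop:wild},
$\sum_\mm(\dim\soc A_\mm-1)=m-2$. Each summand is at most $\dim A_\mm-1$, and a
positive summand is at most $\dim A_\mm-2$. Hence $A$ is local, with socle of
dimension $m-1$. In other words, $A=\kk\oplus\mm$ with $\mm^2=0$.

\emph{The modules.} Put $N_i=\mm M_i$ and $G_i=M_i/N_i$. The tensors
$T(av_1,v_2,\dots,v_d)$ with $a\in\mm$ form a subspace
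$U\subset\bigotimes G_i^\vee$ of dimension $d+1$. No $M_i$ is cyclic, so every
vector in $M_i$ is annihilated by a nonzero $a\in\mm$. Thus all factors are
essential for $U$, and Lemma~\ref{lem:contraction} gives $\rho(J)=d+1-|J|$. In
particular $\dim\mm u=d$ for general $u\in M_i$. Since $\dim G_i\geq2$, it
follows that
\[
\dim G_i=2,\qquad N_i=\mm u\quad\text{for general }u\in M_i.
\]
Let $U_i$ be the span of all contractions of $U$ in the $i$-th factor. By
conciseness $n\mapsto T(n)$ is an isomorphism $N_i\to U_i$. Hence $U_i=U(u)$
for general $u$.

\emph{The curve.} For general $u\in G_i$, the elements of $U$ killed by $u$
form a line, spanned by a tensor $F_i(u)$. Let $k\neq i$. Every contraction of
$F_i(u)$ in the $k$-th factor lies in
\[
\Lambda_k(u):=\{F\in U_k\mid F(u)=0\},\qquad
\dim\Lambda_k(u)=\rho(\{k\})-\rho(\{i,k\})=1.
\]
So the $k$-th flattening of $F_i(u)$ has rank one. This is true for $k=i$ as
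well, since $\dim G_i=2$. Hence $F_i(u)$ has rank one. The map
$u\mapsto[F_i(u)]$ extends to a morphism $\PP G_i\to\prod_k\PP G_k^\vee$ whose
$i$-th coordinate is the isomorphism $u\mapsto u^\perp$. Let $\Gamma_i$ be its
image. If $\Gamma_i$ dominates the $k$-th factor, then $\Gamma_i=\Gamma_k$, by
uniqueness of $F_k(\cdot)$. Therefore $\Gamma=\bigcup\Gamma_i\subset\PP U$ has
multidegree $(1,\dots,1)$. By Lemma~\ref{lem:tree}, it spans $U$ and it is a
tree.

Since $\mm^2=0$, the tensor $T$ vanishes when two of its arguments lie in the
subspaces $N_i$. Choosing splittings $M_i=G_i\oplus N_i$, we get
$T=T_{\Gamma,\tau}$, where $\tau$ is the restriction of $T$ to $\prod G_i$.

\emph{Sharpness.} Let $X\in\Cen(T)$. It commutes with $A$, so it preserves
$N_i$. For general $u\in M_i$, the space $\Cen(T)u$ contains the hyperplane
$Au=\kk u+N_i$. It is not all of $M_i$, as otherwise faithfulness would give
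condition~(2) of Lemma~\ref{lem:tame}. So $Xu\in\kk u+N_i$, and $X$ acts on each
$G_i$ by a scalar. After subtracting a scalar we have $XM_1\subset N_1$. Then
$X^2M_1\subset\mm XM_1=0$, so $X^2=0$ and all these scalars vanish. Hence
$XM_i\subset N_i$ and $XN_i=0$ for all $i$.

It follows that $F=T(Xv_1,v_2,\dots,v_d)$ lies in $\bigotimes G_i^\vee$ and that
its contractions in the $k$-th factor lie in $U_k$. Fix a general $u\in G_1$.
Since $U(u)=U_1$, after subtracting an element of $\mm$ from $X$ we have
$F(u)=0$. Then
\[
F\in\big(G_2^\vee\otimes\Lambda_2(u)\big)\cap\big(G_3^\vee\otimes\Lambda_3(u)\big).
\]
Write $F_1(u)=p_1\otimes\dots\otimes p_d$. The line $\Lambda_k(u)$ is spanned by
$\bigotimes_{l\neq k}p_l$, so this intersection is spanned by $F_1(u)$. Thus
$F\in U$ and $X\in\mm$. We conclude that $\Cen(T)=A$.
\end{proof}

\subsection{Border rank}

\begin{proposition}\label{prop:border}
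For every tree $\Gamma$, the tensor $T_{\Gamma,0}$ has minimal border rank.
\end{proposition}

\begin{proof}
Suppose first that $\Gamma$ is irreducible. Then we may identify all $G_i$ with
one space $G$ so that $\Gamma$ is the diagonal. Take pairwise nonproportional
$p_1,\dots,p_{d+2}\in G^\vee$. There is a relation $\sum c_jp_j^{\otimes d}=0$
with all $c_j\neq0$. The tensors $p_j^{\otimes(d-1)}$ with $j\leq d$ form a
basis of $U_i$. Let $y_1,\dots,y_d$ be the dual basis and let
$y_{d+1}=y_{d+2}=0$. Then
\[
T_{\Gamma,0}=\lim_{t\to0}\frac1t\sum_{j=1}^{d+2}c_j\big(p_j+tc_j^{-1}y_j\big)^{\otimes d}.
\]

Next we claim that the span of any tree, together with any finite tuple of its
points, is a limit of such data for irreducible trees. We use induction on the
number of components. A reducible tree is a union of two connected curves
without common components. They dominate complementary sets of factors, so
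\[
\Gamma=(\Gamma'\times\{p''\})\cup(\{p'\}\times\Gamma''),\qquad
\spann\Gamma=\spann{\Gamma'}\otimes p''+p'\otimes\spann{\Gamma''},
\]
for trees $\Gamma'\ni p'$ and $\Gamma''\ni p''$. Applying the induction
hypothesis with $p'$, $p''$ among the marked points, we may assume that
$\Gamma'$ and $\Gamma''$ are irreducible. Then $\Gamma$ is the curve $xy=0$ in
$\Gamma'\times\Gamma''\simeq\PP^1\times\PP^1$. It is the limit of the
irreducible trees $xy=t$, and all the spans have dimension $d+1$. The claim
follows.

For a fixed general $u\in G_i$, the equality $U_i=U(u)$ holds for all trees
whose span is in a neighbourhood of a given one. So the $U_i$ converge together
with $U$, and $T_{\Gamma,0}$ is a limit of tensors of border rank $d+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
By Propositions~\ref{prop:normalform} and~\ref{prop:border}, only the
isomorphisms remain to be described. Since $T$ is sharp, the spaces $N_i$,
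$G_i$, $U$ and the identifications $N_i\simeq U_i$ are canonical. So is
$\Gamma$, by Lemma~\ref{lem:tree}. The remaining choices are bases of the $G_i$
and splittings of $M_i\to G_i$. Changing the splittings adds to $\tau$ an
arbitrary element of $\sum_iG_i^\vee\otimes U_i$.
\end{proof}

\subsection{Case $d=3$}\label{ssec:three}

Let $q_i$ be the bilinear equation of $\pi_i(\Gamma)$. The dual of $Q_\Gamma$
is the space of trilinear forms divisible by each of $q_1,q_2,q_3$. A tree is
a twisted cubic, a line meeting a conic, a chain of three lines, or three
concurrent lines. (Three pairwise meeting lines of different rulings are
concurrent.) In affine coordinates $x_1,x_2,x_3$ we get the following table.
\[
\begin{array}{l|ccc|c|c}
\Gamma&q_1&q_2&q_3&\text{orbits of }\Gamma&\dim Q_\Gamma\\\hline
\text{twisted cubic}&x_2-x_3&x_1-x_3&x_1-x_2&1&0\\
\text{line and conic}&x_2-x_3&x_1x_3&x_1x_2&3&0\\
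\text{chain of lines}&x_2x_3&(x_1-1)x_3&x_1x_2&3&0\\
\text{concurrent lines}&x_2x_3&x_1x_3&x_1x_2&1&1
\end{array}
\]
The three orbits in the second and third rows correspond to the choice of the
factor dominated by the line, respectively by the middle line. The last row
gives two tensors, with $\bar\tau=0$ and $\bar\tau\neq0$. So there are exactly
nine $1$-degenerate abundant tensors in $(\kk^5)^{\otimes3}$ up to isomorphism,
and five up to permutations. The latter number agrees with
\cite[Theorem~1.7]{JLP}.

\begin{remark}\label{rem:103}
In \cite[\S6]{JJ24} these tensors are counted as $13$ isomorphism classes. The
tensors $T_{\OO_{54}}$ and $T_{\OO_{55}}$ are given three classes each, on the
ground that they are not symmetric. They are the two tensors in the last row:
in the matrices of \cite[\S4.1]{JJ24}, the spaces $G_i$ correspond to the
variables $x_0,x_4$, the rows $1,2$ and the columns $4,3$. The pairs
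$(\Gamma,\bar\tau)$ in that row are invariant under permutations. Hence each of
the two tensors is isomorphic to all its permutations and contributes one
class. The total $107$ should therefore be $103$.
\end{remark}

\section{Isomorphism classes and degenerations in arbitrary order}\label{sec:classes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The bound is Proposition~\ref{prop:wild}. It excludes $1$-degenerate
tensors for $m<d+2$. For $m\geq d+2$, take the direct sum of $T_{\Gamma,0}$ and
a unit tensor of size $m-d-2$. It has minimal border rank by
Proposition~\ref{prop:border}. None of its contractions is concise, since this
is so for $T_{\Gamma,0}$.

(2) An abundant tensor of order at least $e$ either has a tame factor, or is
$1$-degenerate of order $m-2$. It is sharp by Lemma~\ref{lem:tame} or
Proposition~\ref{prop:normalform}. After a permutation, its wild factors are
among the first $e$. So it is an extension, by
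Proposition~\ref{prop:extension}(2). This proves surjectivity.

Suppose that $\sigma T_1^{[d]}$ degenerates, or is isomorphic, to $T_2^{[d]}$
for a permutation $\sigma$. Tameness of a factor is an open condition, so
$\sigma$ maps the set $W$ of wild factors of $T_1$ into $[e]$. Once the tame
factors are identified with the centroid, a tensor is symmetric in them. Hence
the isomorphism class of $\sigma T_1^{[d]}$ depends only on $\sigma|_W$, and we
may assume that $\sigma$ is a permutation of $[e]$. Then
$\sigma T_1^{[d]}=(\sigma T_1)^{[d]}$, and Proposition~\ref{prop:extension}(3)
gives injectivity and the claim on degenerations. The extension of a unit
tensor is a unit tensor, so the claim on border rank follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
The case $m=1$ is trivial. We use two results on $(\CC^m)^{\otimes3}$ for
$2\leq m\leq5$. First, every abundant tensor has minimal border rank
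\cite[Theorem~1.6]{JLP}. Second, consider the minimal border rank tensors with
a tame factor. By \cite[Theorem~1.2 and~\S6]{JJ24}, there are $2,4,11,32$ of
them up to permutations. The numbers of isomorphism classes with zero, one and
two wild factors are
\[
(2,0,0),\qquad(3,3,0),\qquad(6,9,6),\qquad(10,30,54).
\]
For $m=5$ we add the nine classes of \S\ref{ssec:three}, which form five classes
up to permutations. Theorem~\ref{thm:main}(2), with $e=3$, now gives the
characterisation by abundance, the classification up to permutations and the
degenerations.

Fix $W\subset[d]$ with $|W|=s\leq3$. By Proposition~\ref{prop:extension}, the
number $n_s$ of isomorphism classes whose set of wild factors is $W$ depends
only on $m$ and $s$. Dividing the numbers for $d=3$ by $\binom3s$, we find that
$(n_0,n_1,n_2,n_3)$ equals
\[
(2,0,0,0),\qquad(3,1,0,0),\qquad(6,3,2,0),\qquad(10,10,18,9).
\]
The total is $\sum_sn_s\binom ds$. The last sentence of the theorem follows
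from Lemma~\ref{lem:unrestriction} below.
\end{proof}

\section{Tensors of bounded border rank}

\subsection{Lattices}

Let $R=\kk[\![t]\!]$ and $K=\kk(\!(t)\!)$. We view $K^r$ as an algebra with
coordinatewise multiplication. A \emph{lattice} is a finitely generated
$R$-submodule spanning $K^r$. The product of $R$-submodules is the $R$-span of
the products of their elements. Each $g\in R^r$ satisfies a monic equation over
$R$, so
\begin{equation}\label{eq:integral}
g\in R[g^{-1}]\qquad\text{whenever $g\in R^r$ is invertible in $K^r$.}
\end{equation}

A tensor $T$ has border rank at most $r$ if and only if it is the reduction
modulo $t$ of a tensor over $R$ which is a sum of $r$ rank one tensors over $K$.
This is the usual curve selection argument, see \cite[Chapter~20]{BCS} for
$d=3$. Adding terms divisible by $t$, we may assume that the $r$ terms
$\ell_{1j}\otimes\dots\otimes\ell_{dj}$ are nonzero. A general $u_i\in M_i$
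minimizes the valuation of $\ell_{ij}$ on $M_i$ for every $j$. Dividing
$\ell_{ij}$ by $\ell_{ij}(u_i)$, we obtain $\kk$-linear maps
$\varphi_i\colon M_i\to R^r$ and a functional $\theta(x)=\sum c_jx_j$, with
$c_j\in K^\times$, such that
\begin{equation}\label{eq:decomposition}
\varphi_i(u_i)=1,\qquad
\theta\big(\varphi_1(v_1)\cdots\varphi_d(v_d)\big)\in T(v_1,\dots,v_d)+tR.
\end{equation}
Choose $h\geq0$ with $t^hc_j\in R$ for all $j$, and put
$L_i=R\varphi_i(M_i)+t^hR^r$. These are lattices with $1\in L_i\subset R^r$ and
$\theta(L_1\cdots L_d)\subset R$.

The next lemma is Buczy\'nski's observation, see~\cite{JJ26}. We include a
proof for completeness.

\begin{lemma}\label{lem:unrestriction}
A tensor of border rank at most $r$ is a restriction of a minimal border rank
tensor in $(\kk^r)^{\otimes d}$.
\end{lemma}

\begin{proof}
For $i=1,\dots,d$ in turn, replace $L_i$ by the larger lattice
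$\{x\mid\theta(x\prod_{j\neq i}L_j)\subset R\}$. The condition
$\theta(L_1\cdots L_d)\subset R$ is preserved. At the end no $L_i$ can be
enlarged without violating it, since later steps only enlarge the other
lattices. The form $\theta(x_1\cdots x_d)$ induces a tensor of border rank at
most $r$ on the spaces $L_i/tL_i$, which restricts to $T$. If the class of
$x\in L_i$ kills this tensor, then $x/t\in L_i$ by maximality. So the tensor is
concise.
\end{proof}

\subsection{Spans of smoothable schemes}

\begin{proof}[Proof of Theorem~\ref{thm:secant}]
We use the lattices $L_i=R\varphi_i(M_i)+t^hR^r$. Put
\[
\omega=L_1\cdots L_d,\qquad\OO=\{x\in K^r\mid x\omega\subset\omega\}.
\]
Then $\OO$ is an $R$-algebra with $t^hR^r\subset\OO\subset R^r$. The algebra
$\OO/t\OO$ and the module $\omega/t\omega$ have dimension $r$. The module is
faithful, because $x\omega\subset t\omega$ implies $x/t\in\OO$.

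Apply Proposition~\ref{prop:generation} to the multiplication
$\prod(L_i/tL_i)\to\omega/t\omega$. With Nakayama's lemma, it gives a set $S$ of
size at most $r-2$ such that, for each $i\notin S$,
\[
\omega=g\,\OO\prod_{j\neq i}L_j\qquad\text{for some }g\in L_i.
\]
As $\omega$ spans $K^r$, the element $g$ is invertible in $K^r$. Multiplying by
$g^{-1}L_i$ gives $g^{-1}L_i\,\omega=\omega$, so $g^{-1}L_i\subset\OO$. In
particular $g^{-1}\in\OO$, hence $g\in\OO$ by~\eqref{eq:integral}. We conclude
that $L_i\subset\OO$ for all $i\notin S$.

Let $\OO'\subset\OO$ be the $R$-algebra generated by the $\varphi_i(M_i)$ with
$i\notin S$. These maps embed $\Spec\OO'$ into
$\prod_{i\notin S}\PP V_i\times\Spec R$. This family is finite and flat over
$R$. Its generic fibre consists of at most $r$ distinct $K$-points, because
$\OO'\otimes_RK$ is a subalgebra of $K^r$. So its special fibre
$Z=\Spec\OO'/t\OO'$ is smoothable of degree at most $r$. For fixed
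$(v_i)_{i\in S}$, the functional $a\mapsto\theta(a\prod_{i\in S}\varphi_i(v_i))$
maps $\OO'$ to $R$, since $\OO'\omega=\omega$. Reducing it modulo $t$ and
comparing \eqref{eq:span} with \eqref{eq:decomposition}, we get
$T(v_S)\in\spann Z$. Hence $T\in V_S\otimes\spann Z$.

For optimality, let $d\geq r\geq5$ and let $T=T_{\Gamma,0}^{[d]}$ for a tree
$\Gamma\subset(\PP^1)^{r-2}$. It has minimal border rank $r$ and $r-2$ wild
factors. Suppose that $T\in V_S\otimes\spann{\Spec B}$ with $|S|\leq r-3$ and
$\dim B\leq r$. Outside $S$ there are a wild factor $j$ and two more factors
$i,k$. Write $T(x)=\lambda_x(\prod_{l\notin S}\psi_l)$ for $x\in M_S$, as
in~\eqref{eq:span}. By conciseness all $\psi_l$ are injective, hence bijective.
Let $u=\psi_j^{-1}(1)$ and suppose that $a\in\Cen(T)$ annihilates $u$. Every
$v\in aM_i$ kills $T(u)$. Since $\psi_k$ is surjective, this gives
$\lambda_x(\psi_i(v)B)=0$ for all $x$, so $T(v)=0$. Thus $aM_i=0$ and $a=0$. By
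Lemma~\ref{lem:tame} the factor $j$ is tame, a contradiction.
\end{proof}

\subsection{Direct sums}

In the setting of \eqref{eq:decomposition}, let
$P_I=\prod_{i\in I}R\varphi_i(M_i)$ for $I\subset[d]$, with $P_\emptyset=R$.
These modules contain $1$, increase with $I$, and are free of rank at most $r$.

\begin{lemma}\label{lem:redundant}
If $|I|\geq r$, then $P_{I\setminus\{i\}}=P_I$ for some $i\in I$.
\end{lemma}

\begin{proof}
View $(P_I/tP_I)^\vee$ as a subspace of $V_I$. It has dimension at most $r$, so
some factor $i$ is not essential for it. By Nakayama's lemma,
$P_I=gP_{I\setminus\{i\}}$ for some $g\in\varphi_i(M_i)$. Since $1\in P_I$, the
element $g$ is invertible. Its inverse preserves $P_{I\setminus\{i\}}$, so $g$
does too, by~\eqref{eq:integral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
We may assume that both summands are nonzero. Let $T=T'\oplus T''$ be defined
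on $M_l=M_l'\oplus M_l''$, and suppose that $r=\brk T<\brk T'+\brk T''$. Then
$r\leq d-1$. Applying Lemma~\ref{lem:redundant} twice, we find $i\neq j$ with
$P:=P_{[d]}=P_{[d]\setminus\{i,j\}}$. In particular $\varphi_i(M_i)P\subset P$.

Write $u_i=u_i'+u_i''$ and $a=\varphi_i(u_i')$, so that $1-a=\varphi_i(u_i'')$.
The tensor $T$ vanishes when its $i$-th and $j$-th arguments lie in different
summands. Since the other factors generate $P$, we get
\begin{equation}\label{eq:cross}
\theta\big(a\,\varphi_j(M_j'')P\big)\subset tR,\qquad
\theta\big((1-a)\,\varphi_j(M_j')P\big)\subset tR.
\end{equation}
The algebra $R[a]$ preserves $P$. It is finite over the complete ring $R$, so
it is a product of local rings. Let $\varepsilon$ be the idempotent of the
factor in which $a$ has residue $1$, or $\varepsilon=0$ if there is no such
factor. Then $\varepsilon\in aR[a]$ and $1-\varepsilon\in(1-a)R[a]$. So
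\eqref{eq:cross} holds with $\varepsilon$ in place of $a$.

Consequently $T'$ is the reduction modulo $t$ of
$\theta(\varepsilon\prod\varphi_l(v_l))$ on $\prod M_l'$, and $T''$ is the
reduction of $\theta((1-\varepsilon)\prod\varphi_l(v_l))$ on $\prod M_l''$. The
coordinates of $\varepsilon\in R^r$ are zeros and ones, so these two
expressions have $r$ terms together. Thus $\brk T'+\brk T''\leq r$, a
contradiction.
\end{proof}

\subsection{Bounded flattenings}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
We may assume that $T\neq0$ and that $r$ is the maximal rank of a flattening.
Choose a partition $[d]=P\sqcup Q$ attaining it. While $|Q|\geq r$,
Lemma~\ref{lem:contraction} applied to $T(M_P)$ lets us contract a factor in $Q$
without lowering this rank. The same applies to $P$. We obtain disjoint sets
$P_0,Q_0$ of size at most $r-1$, with complement $I$, and vectors $u_i$ for
$i\in I$, such that the bilinear form $T(u_I)$ on $M_{P_0}\times M_{Q_0}$ has
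rank $r$. Pick $x_1,\dots,x_r\in M_{P_0}$ and $y_1,\dots,y_r\in M_{Q_0}$ with
$T(x_a\otimes y_b\otimes u_I)=\delta_{ab}$.

For $J\subset I$ and $v\in M_J$, consider the $r\times r$ matrix
\[
E(v)=\big(T(x_a\otimes y_b\otimes v\otimes u_{I\setminus J})\big)_{a,b}.
\]
If $J,J'\subset I$ are disjoint, $v\in M_J$ and $w\in M_{J'}$, then
\[
\begin{bmatrix}1&E(w)\\E(v)&E(v\otimes w)\end{bmatrix}
\]
is obtained by restricting the flattening along $P_0\cup J$. So it has rank at
most $r$. This, and the same argument with $J,J'$ exchanged, give
\begin{equation}\label{eq:commute}
E(v\otimes w)=E(v)E(w)=E(w)E(v).
\end{equation}
The tensors $T(x_a)$ form a basis of $T(M_{P_0})$, and the $T(y_b)$ form a basis
of $T(M_{Q_0})$. Hence, for all $x\in M_{P_0}$ and $y\in M_{Q_0}$, there is a
linear functional $\lambda_{x,y}$ on matrices with
\begin{equation}\label{eq:product}
T(x\otimes y\otimes v_I)=\lambda_{x,y}\Big(\prod_{i\in I}E(v_i)\Big).
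\end{equation}

The spaces $B_J=E(M_J)$ contain $1$ and increase with $J$. Their dimension is at
most $r$, because $E$ factors through the flattening along $J$. Starting from
$J=\emptyset$, add an element of $I$ to $J$ as long as this enlarges $B_J$. We
stop at a set $J$ with $|J|\leq r-1$ and $B_JE(M_i)\subset B_J$ for all
$i\in I\setminus J$. The unital algebra $B$ generated by these $E(M_i)$ is then
contained in $B_J$. It also commutes with $B_J$, by~\eqref{eq:commute}. So $B$
is commutative of dimension at most $r$. By \eqref{eq:product}
and~\eqref{eq:span}, the theorem holds with $S=P_0\cup Q_0\cup J$ and
$Z=\Spec B$.
\end{proof}

\begin{thebibliography}{CGMZ21}

\bibitem[BB14]{BB14}
W.~Buczy\'nska and J.~Buczy\'nski.
Secant varieties to high degree Veronese reembeddings, catalecticant matrices
and smoothable Gorenstein schemes.
\emph{J. Algebraic Geom.} 23, 2014.

\bibitem[BB15]{BB15}
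W.~Buczy\'nska and J.~Buczy\'nski.
On differences between the border rank and the smoothable rank of a polynomial.
\emph{Glasg. Math. J.} 57, 2015.

\bibitem[BCMT10]{BCMT}
J.~Brachat, P.~Comon, B.~Mourrain, and E.~Tsigaridas.
Symmetric tensor decomposition.
\emph{Linear Algebra Appl.} 433, 2010.

\bibitem[BCS97]{BCS}
P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi.
\emph{Algebraic complexity theory}. Springer, 1997.

\bibitem[BL14]{BL}
J.~Buczy\'nski and J.~M. Landsberg.
On the third secant variety.
\emph{J. Algebraic Combin.} 40, 2014.

\bibitem[Bon72]{Bondy}
J.~A. Bondy.
Induced subsets.
\emph{J. Combin. Theory Ser. B} 12, 1972.

\bibitem[BPR20]{BPR}
J.~Buczy\'nski, E.~Postinghel, and F.~Rupniewski.
On Strassen's rank additivity for small three-way tensors.
\emph{SIAM J. Matrix Anal. Appl.} 41, 2020.

\bibitem[CGMZ21]{CGMZ}
M.~Christandl, F.~Gesmundo, M.~Micha\l{}ek, and J.~Zuiddam.
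Border rank non-additivity for higher order tensors.
\emph{SIAM J. Matrix Anal. Appl.} 42, 2021.

\bibitem[CS10]{CS}
D.~Cartwright and B.~Sturmfels.
The Hilbert scheme of the diagonal in a product of projective spaces.
\emph{Int. Math. Res. Not.}, 2010.

\bibitem[DK14]{DK}
J.~Draisma and J.~Kuttler.
Bounded-rank tensors are defined in bounded degree.
\emph{Duke Math. J.} 163, 2014.

\bibitem[FAT$^+$24]{MPS}
M.~Florido-Llin\`as, \'A.~M. Alhambra, R.~Trivedi, N.~Schuch,
D.~P\'erez-Garc\'ia, and J.~I. Cirac.
The product structure of MPS-under-permutations.
arXiv:2410.19541, 2024.

\bibitem[FOS26]{FOS}
C.~Flavi, W.~Obcowska, and T.~Seynnaeve.
Polynomials of minimal border rank.
arXiv:2606.23814, 2026.

\bibitem[HMV20]{HMV}
H.~Huang, M.~Micha\l{}ek, and E.~Ventura.
Vanishing Hessian, wild forms and their border VSP.
\emph{Math. Ann.} 378, 2020.

\bibitem[JJ24]{JJ24}
J.~Jagie\l{}\l{}a and J.~Jelisiejew.
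Classification and degenerations of small minimal border rank tensors via
modules.
arXiv:2409.06025, 2024.

\bibitem[JJ26]{JJ26}
J.~Jagie\l{}\l{}a and J.~Jelisiejew.
Unrestrictions and concise secant varieties.
arXiv:2604.24879, 2026.

\bibitem[JLP24]{JLP}
J.~Jelisiejew, J.~M. Landsberg, and A.~Pal.
Concise tensors of minimal border rank.
\emph{Math. Ann.} 388, 2024.

\bibitem[Sch81]{Sch}
A.~Sch\"onhage.
Partial and total matrix multiplication.
\emph{SIAM J. Comput.} 10, 1981.

\end{thebibliography}
\end{document}
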